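\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Contractible hyperbolic domains]{Contractible Kobayashi hyperbolic domains with pluripolar complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 32U05, 32Q28.}
\keywords{Kobayashi hyperbolicity, core, pluripolar sets, Stein surfaces.}

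\begin{abstract}
We first construct, for every $n\ge2$, a complete Kobayashi hyperbolic domain in $\C^n$ that is diffeomorphic to a ball and on which all bounded plurisubharmonic functions are constant. We then prove that every simply connected Stein surface becomes contractible and complete hyperbolic after the removal of a suitable closed pluripolar set. In particular, there is a contractible complete hyperbolic domain in $\C^2$ whose complement is pluripolar.
\end{abstract}

\maketitle

\section*{Introduction}

In one complex variable, a hyperbolic domain with trivial topology is a copy of the disc. It therefore carries many bounded holomorphic and subharmonic functions, and its complement is large in the sense of potential theory. The purpose of this paper is to show that none of these conclusions holds in several variables. We will see that one can remove from $\C^2$ a set which is invisible to bounded function theory, keep the homotopy type, and obtain a complete hyperbolic domain.

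Let $\Delta_r:=\{\lambda\in\C:|\lambda|<r\}$ and $\Delta:=\Delta_1$. The Kobayashi pseudometric of a complex manifold $M$ is
$$
k_M(p;v):=\inf\{a>0:\ \exists\, h:\Delta\to M \text{ holomorphic},\ h(0)=p,\ ah'(0)=v\}.
$$
The manifold is {\sl hyperbolic} if the inner pseudodistance defined by $k_M$ is a distance, and {\sl complete hyperbolic} if this distance is complete. Bounded domains are hyperbolic. More generally, by a theorem of Sibony \cite{Si81}, so is every manifold with a bounded strictly plurisubharmonic (for short, psh) function. The obstruction to the existence of such a function is the {\sl core} $\mathfrak c(M)$ of Harz, Shcherbina and Tomassini \cite{HST17}. This is the set of points near which no bounded continuous psh function on $M$ is smooth and strictly psh. A manifold with nonempty core has no {\sl bounded representation}, that is, it is not biholomorphic to a bounded domain.

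Gaussier and Shcherbina \cite{GS19} studied how far the hyperbolicity of an unbounded domain is governed by its bounded psh functions. They constructed a hyperbolic rigid domain in $\C^3$ whose core contains a Wermer type set. Shcherbina and Zhang \cite{SZ20} then found a complete hyperbolic strictly pseudoconvex domain in $\C^2$ with nonempty core and without nonconstant bounded holomorphic functions. Slodkowski \cite{Sl21} obtained cores with interior points, by means of Fatou--Bieberbach domains. The recent preprints \cite{OA26a,OA26b} give contractible domains which have complete K\"ahler metrics of negative curvature and no bounded representation. All these domains still have nonconstant bounded psh functions. Our first result removes them altogether.

\begin{theorem}\label{cell-thm}
For every $n\ge 2$ there is a pseudoconvex Runge domain $\Omega\subset\C^n$, diffeomorphic to $\R^{2n}$ and complete hyperbolic, on which every psh function bounded from above is constant. In particular, $\mathfrak c(\Omega)=\Omega$.
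\end{theorem}

If one does not care about topology, there is a classical way of obtaining $\mathfrak c(\Omega)=\Omega$. One removes from $\C^n$ a hypersurface with hyperbolic complement, such as a union of hyperplanes (Green \cite{Gr77}) or a suitably embedded line in $\C^2$ (Buzzard and Forn\ae ss \cite{BF96}). The removed set is then pluripolar, so that bounded psh functions extend across it even locally. But such a domain is never simply connected, because the equation of the hypersurface has no logarithm on it. One may expect that a pluripolar set with pseudoconvex complement always leaves a trace of this kind. The main result of the paper says that it need not.

\begin{theorem}\label{main-thm}
Let $X$ be a simply connected Stein surface. Then there is a closed pluripolar set $E\subset X$, of Hausdorff dimension at most two, such that $X\setminus E$ is Stein, contractible and complete hyperbolic.
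\end{theorem}

Notice that $X$ itself need not be contractible, and $H_2(X;\Z)$ may have infinite rank. For Euclidean spaces we obtain the following statement.

\begin{corollary}\label{main-cor}
For every even $n\ge2$ there is a closed pluripolar set $E\subset\C^n$ such that $\Omega=\C^n\setminus E$ is a contractible, pseudoconvex, complete hyperbolic domain. If $n\ge4$, it is diffeomorphic to $\R^{2n}$. Every psh function on $\Omega$ which is bounded from above is constant, and every square integrable holomorphic function on $\Omega$ vanishes.
\end{corollary}

We do not know whether the domain in $\C^2$ can be chosen diffeomorphic to $\R^4$, and our method does not give Corollary~\ref{main-cor} for odd $n$. Along the way we answer in the negative a question of \cite{GS19} on antipeak functions, see Remark~\ref{antipeak-rem}.

The set $E$ is a limit of finite unions of complex curves, each of which is closed only in the complement of the preceding ones. A curve which is closed only in $\C^2\setminus\{xy=1\}$ can meet an immersed sphere exactly once, and a small loop around it is then null-homotopic in its complement. We use this to kill loops, at the price of creating new ones further away. The idea of pushing the fundamental group to infinity is that of Casson \cite{Ca86}, and the failure of the Runge property is as essential here as in Wold's example \cite{Wo08}. The second homology is removed by cutting along properly embedded discs. Throughout, the topology is controlled by the Morse theory of psh functions due to Cieliebak and Eliashberg \cite{CE12}.

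Section~\ref{cell-sect} contains a criterion for completeness and the proof of Theorem~\ref{cell-thm}. In Section~\ref{constr-sect} we carry out the two constructions just described. They are combined in Section~\ref{main-sect} to prove Theorem~\ref{main-thm} and Corollary~\ref{main-cor}.

\section{Proof of Theorem~\ref{cell-thm}}\label{cell-sect}

\subsection{Regular sets and their handles}
Let $Y$ be a Stein manifold. A compact set $K$ is called {\sl regular in $Y$} if $K=\{\rho\le0\}$, where $\rho$ is a smooth strictly psh exhaustion of $Y$ having $0$ as a regular value. We write $K^\circ$ for its interior. Regular sets are $\cO(Y)$-convex. We use freely the basic theory of Stein manifolds, as presented in \cite{Fo17}, and in particular the following two facts.

\begin{itemize}
\item[(F1)] If $u$ is psh near the $\cO(Y)$-hull $\widehat K$ of a compact set $K$, then $\max_{\widehat K}u=\max_Ku$. (The hull has a basis of Stein Runge neighbourhoods, and in these the holomorphic and psh hulls agree.)
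\item[(F2)] Let $K$ be $\cO(Y)$-convex and equal to $\{\rho\le0\}$, where $\rho$ is smooth and strictly psh near $K$ and $0$ is a regular value. Then $\rho$ agrees near $K$ with a strictly psh exhaustion of $Y$ which is positive outside $K$. In particular, $K$ is regular in $Y$.
\end{itemize}

Let $K\subset L^\circ$ be two regular sublevel sets of a strictly psh exhaustion $\varphi$ which is a Morse function on $L\setminus K$. Stable manifolds, attaching spheres and belt spheres refer to the gradient of $\varphi$ for the K\"ahler metric $dd^c\varphi$. The {\sl skeleton} of $(L,K)$ is the compact set formed by $K$ and the stable manifolds of the critical points in $L\setminus K$. We call $\varphi$ {\sl ordered} if its value at these points is a strictly increasing function of the index. The following results are taken from \cite{CE12}, see in particular Theorem 8.23 and Propositions 10.1 and 10.10 there.

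\begin{thmA}[Cieliebak--Eliashberg]
The stable manifolds are totally real, so that the indices do not exceed $\dim_\C Y$, and they meet regular levels in isotropic submanifolds for the induced contact structure. Moreover, the following can be achieved by modifications of $\varphi$ which preserve strict plurisubharmonicity, the critical points, and the sublevel sets $K$ and $L$.
\begin{itemize}
\item[(a)] The attaching spheres in a regular level can be moved by any isotopy of isotropic embeddings.
\item[(b)] If no two critical points lying between two given regular levels are joined by a trajectory, then their values can be moved arbitrarily between these levels, without changing their stable discs.
\item[(c)] If $\varphi$ is ordered, then any given neighbourhood of the skeleton $S$ can be made to contain a regular sublevel set $A$ such that $S\subset A^\circ$ and there is no critical point in $L\setminus A^\circ$.
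\end{itemize}
\end{thmA}

By (a), (b) and general position, $\varphi$ can always be made ordered. In (c), the set $A$ is diffeomorphic to $L$ and is a deformation retract of $L$.

\subsection{A criterion for completeness}

\begin{definition}
Let $C$ be a compact set contained in two open sets $U$ and $V$, and let $0<r<1$. We say that $V$ has {\sl Property $\cP(C,U,r)$} if every holomorphic map $h:\Delta\to V$ with $h(0)\in C$ satisfies $h(\Delta_r)\subset U$.
\end{definition}

This property passes to smaller open sets containing $C$. If $W$ has $\cP(C,V,r)$ and $V$ has $\cP(C,U,r')$, then $W$ has $\cP(C,U,rr')$. The next two lemmas provide our two ways of obtaining it. We put $Z_N:=\{\lambda\in\C:\lambda^N\in\{1,2\}\}$.

\begin{lemma}\label{schottky-lem}
For every $r\in(0,1)$ there are $N\in\mathbb N$ and $\theta\in(1/2,1)$ such that every holomorphic function $g:\Delta\to\C\setminus Z_N$ with $|g(0)|\le1/2$ satisfies $|g|\le\theta$ on $\Delta_r$.
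\end{lemma}

\begin{proof}
Fix $r'\in(r,1)$. The function $g^N$ omits $1$ and $2$. By Schottky's theorem $|g^N|\le c$ on $\Delta_{r'}$, with $c\ge1$ depending only on $r'$. The Schwarz--Pick lemma applied to $c^{-1/N}g$ gives $|g|\le c^{1/N}(r'+2r)/(2r'+r)$ on $\Delta_r$. This bound is less than $1$ for large $N$.
\end{proof}

\begin{lemma}\label{thin-lem}
Let $K$ be regular in $Y$, and let $S$ be either $K$ or the skeleton of a pair $(L,K)$. For every compact set $C\subset K^\circ$ and every $r\in(0,1)$, all sufficiently small neighbourhoods of $S$ have $\cP(C,K^\circ,r)$.
\end{lemma}

\begin{proof}
By Montel's theorem it suffices to show that a holomorphic map $h:\Delta\to S$ with $h(0)\in C$ takes its values in $K^\circ$. The open set $h^{-1}(Y\setminus K)$ is mapped into a finite union of totally real submanifolds. If it were nonempty, then by Baire's theorem some disc would be mapped into one of them, and $h$ would be constant. This contradicts $h(0)\in K$. Hence $h(\Delta)\subset K$, and $h(\Delta)\subset K^\circ$ by the maximum principle.
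\end{proof}

We fix once and for all numbers $r_j\in(0,1)$ with $\prod_{j\ge1}r_j\ge1/2$. Consider a sequence $K_0,K_1,\dots$ of compact, connected, smoothly bounded, strictly pseudoconvex sets in a Stein manifold, with $K_j\subset K_{j+1}^\circ$. Each $K_j^\circ$ is complete hyperbolic. Therefore the set $C_j$ of points of $K_j^\circ$ at distance at most $1$ from $K_{j-1}$, for the Kobayashi distance of $K_j^\circ$, is compact.

\begin{lemma}\label{limit-lem}
Assume that for every $j\ge1$
\begin{equation}\label{P-eq}
K_{j+1}^\circ\ \text{ has Property }\ \cP(C_j,K_j^\circ,r_j).
\end{equation}
Then $\Omega=\bigcup_jK_j$ is Stein and complete hyperbolic.
\end{lemma}

\begin{proof}
The domain $\Omega$ is Stein by the Behnke--Stein theorem. Let $h:\Delta\to\Omega$ be holomorphic, with relatively compact image and $h(0)\in C_j$. Then $h(\Delta)\subset K_{m+1}^\circ$ for some $m\ge j$. Since $C_j\subset C_{j+1}\subset\cdots$, we may apply \eqref{P-eq} with the indices $m,m-1,\dots,j$ in turn, and we get $h(\Delta_{1/2})\subset K_j^\circ$. Thus $k_\Omega\ge\frac12k_{K_j^\circ}$ over $C_j$, and $\Omega$ is hyperbolic.

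A path from $K_{j-1}$ to $\partial K_j$ has an initial part in $C_j$ whose length for $k_{K_j^\circ}$ is at least $1$. Its length for $k_\Omega$ is therefore at least $1/2$. Hence the distance in $\Omega$ from $K_0$ to $\partial K_m$ is at least $m/2$, which proves completeness.
\end{proof}

\subsection{The construction in $\C^n$}
Let $n\ge2$. We call a manifold {\sl Liouville} if its psh functions which are bounded from above are constant. The removal of a closed hypersurface preserves this property. We need three known results.
\begin{itemize}
\item A biholomorphism of a convex domain onto a Runge domain of $\C^n$ is a locally uniform limit of automorphisms of $\C^n$ \cite{AL92}.
\item If $K$ is polynomially convex and $p,q\notin K$, there are automorphisms taking $p$ to $q$ which are arbitrarily close to the identity on $K$ (\cite{FR93}, see also \cite[Chapter 4]{Fo17}).
\item If a Riemann surface $F$ embeds properly in $\C^2$, then $F\times\C$ is biholomorphic to a Runge domain in $\C^2$ \cite[Corollary 1.2]{FW20}.
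\end{itemize}

\begin{lemma}\label{runge-lem}
Let $K\subset\C^n$ be a polynomially convex compact set, $U$ a bounded neighbourhood of $K$, and $0<r<1$. There is a Liouville pseudoconvex Runge domain $M\supset K$ with Property $\cP(K,U,r)$.
\end{lemma}

\begin{proof}
By the second result above and the compactness of $\partial U$, there are automorphisms $\Phi_1,\dots,\Phi_m$ whose first components $f_i$ satisfy
\begin{equation}\label{fi-eq}
\max_i|f_i|<1/2\ \text{ on }K,\qquad \max_i|f_i|>1\ \text{ on }\partial U.
\end{equation}
Take $N$ and $\theta$ from Lemma~\ref{schottky-lem} and fix $\theta'\in(\theta,1)$. The set $\Pi:=\{z\in U:\max_i|f_i(z)|\le\theta'\}$ is compact.

By the third result there is a biholomorphism $\Theta$ of $(\C\setminus Z_N)\times\C^{n-1}$ onto a Runge domain. The image of $\Delta\times\C^{n-1}$ is then Runge as well, so on this convex set $\Theta$ is approximated by automorphisms $\Psi$. The map $\iota_i:=\Phi_i^{-1}\circ\Psi^{-1}\circ\Theta\circ\Phi_i$ is a biholomorphism of $V_i:=\{f_i\notin Z_N\}$ onto a Runge domain, and it is as close as we wish to the identity on a fixed neighbourhood of $\Pi$. Put
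$$
M_0:=\C^n,\qquad M_i:=\iota_i(M_{i-1}\cap V_i),\qquad M:=M_m .
$$
If $M_{i-1}$ is pseudoconvex and Runge, then $M_{i-1}\cap V_i$ is pseudoconvex and Runge in $V_i$. By induction, all the $M_i$ are Liouville pseudoconvex Runge domains.

The functions $g_i:=f_i\circ\iota_i^{-1}\circ\dots\circ\iota_m^{-1}$ are holomorphic on $M$ and omit $Z_N$. For good approximations we have $\Pi\subset M$, $|g_i|<1/2$ on $K$ for all $i$, and $\max_i|g_i|>\theta$ on $\partial\Pi$. If $h:\Delta\to M$ is holomorphic and $h(0)\in K$, then $h(\Delta_r)$ misses $\partial\Pi$ by Lemma~\ref{schottky-lem}. Hence it lies in $\Pi\subset U$.
\end{proof}

We now prove Theorem~\ref{cell-thm}. Starting from two closed balls $K_0\subset K_1^\circ$, we construct regular sets $K_j$ in $\C^n$ which are diffeomorphic to the closed ball and satisfy \eqref{P-eq}.

Suppose that $K_j$ is given and put $r=r_j^{1/3}$. By Lemma~\ref{thin-lem}, some bounded neighbourhood $U$ of $K_j$ has $\cP(C_j,K_j^\circ,r)$. Let $M$ be given by Lemma~\ref{runge-lem} for $K_j$, $U$ and $r$. Then every sufficiently large regular set $L$ in $M$ has the following property:
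\begin{equation}\label{liouville-eq}
u \text{ psh on }L^\circ,\ \ -1\le u\le0,\ \ u|_{K_0}=-1
\quad\Longrightarrow\quad u\le-1+1/j\ \text{ on }K_j .
\end{equation}
Indeed, consider a sequence of such functions defined on sets which exhaust $M$. Its regularized upper limit is a bounded psh function on $M$ equal to $-1$ on $K_0^\circ$, hence everywhere. So \eqref{liouville-eq} follows from the Hartogs lemma.

Since $M$ is Runge, $L$ is regular in $\C^n$. Let $\rho$ be an exhaustion defining it, and let $L\subset\{\|z\|<b\}$. On $\{\|z\|\le b+1\}$ we take a regularized maximum of $\rho$ and $c(\|z\|^2-b^2)$, with $c$ large, and we extend it by the latter function. Thus $L$ and a round ball $B$ are sublevel sets of one strictly psh exhaustion, which we may assume to be Morse and ordered on $B\setminus L$. By Theorem A(c) and Lemma~\ref{thin-lem}, there is a regular set $K_{j+1}\supset L$, diffeomorphic to $B$, whose interior has $\cP(C_j,L^\circ,r)$. As $L^\circ\subset M$ has $\cP(C_j,K_j^\circ,r^2)$, condition \eqref{P-eq} holds.

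The domain $\Omega=\bigcup K_j$ is Runge, and it is pseudoconvex and complete hyperbolic by Lemma~\ref{limit-lem}. By the smooth disc theorem each $K_{j+1}\setminus K_j^\circ$ is diffeomorphic to $S^{2n-1}\times[0,1]$, so $\Omega$ is diffeomorphic to $\R^{2n}$. Finally, suppose that $v$ is a nonconstant psh function on $\Omega$ which is bounded from above. By the maximum principle we may normalize it so that $\sup v=0$ and $v\le-1$ on $K_0$. Then \eqref{liouville-eq}, applied for all $j$ to $\max(v,-1)$, gives $v\le-1$ on $\Omega$. This contradiction completes the proof of Theorem~\ref{cell-thm}. \qed

\begin{remark}\label{antipeak-rem}
A {\sl strong antipeak function} on an unbounded domain is a bounded, continuous, positive psh function tending to $0$ at infinity. It is asked in \cite[Remark 2]{GS19} whether a domain with empty core, possibly assumed strictly pseudoconvex, must have one. The answer is negative.

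Take a proper holomorphic embedding $\Delta\to\C^2$ \cite{Ste72}. By the Docquier--Grauert theorem it extends to an injective holomorphic map $\Phi$ on a neighbourhood of $\Delta\times\{0\}$ in $\Delta\times\C$. Choose a smooth strictly subharmonic function $\tau>0$ on $\Delta$ which grows so fast that, for $|w|\le e^{-\tau(\lambda)}$, the point $\Phi(\lambda,w)$ is defined and lies within distance $1$ of $\Phi(\lambda,0)$. Then $\Phi$ is proper on this set, and so $\Phi(\{|w|<e^{-\tau(\lambda)}\})$ has smooth strictly pseudoconvex boundary. This domain has a bounded representation, hence an empty core. A strong antipeak function would restrict on $\{w=0\}$ to a positive subharmonic function on $\Delta$ tending to $0$ at $\partial\Delta$, which is impossible.
\end{remark}

\section{Construction of admissible sets in towers}\label{constr-sect}

In this section $X$ is a simply connected Stein surface. Complex curves may be reducible or empty.

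\begin{definition}
A domain $Y\subset X$ is a {\sl tower} if there is a finite chain $X=Y_0\supset Y_1\supset\dots\supset Y_m=Y$ in which each $Y_{i-1}\setminus Y_i$ is a closed complex curve in $Y_{i-1}$. A regular set is {\sl admissible} if it can be made contractible by attaching finitely many (abstract) $2$-cells.
\end{definition}

A tower is a connected Stein surface. Its complement in $X$ is a finite union of locally closed curves. Admissible sets are connected, and a regular set with the homotopy type of a connected graph is admissible.

\subsection{Two approximation lemmas}

\begin{lemma}\label{curve-lem}
Let $T$ be an $\cO(Y)$-convex compact set in a Stein surface $Y$, and let $H$ be a closed complex curve in a neighbourhood of $T$.
\begin{itemize}
\item[(a)] There is a holomorphic line bundle on $Y$ with a section $s$, defined near $T$, whose divisor is $H$. This section is a uniform limit, near $T$, of global sections $s'$ transverse to the zero section. We say that the curves $H'=\{s'=0\}$ approximate $H$ near $T$.
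\item[(b)] Let $L\subset T$ be $\cO(Y)$-convex, and let $V$ be a neighbourhood of $L$ in which $H$ is closed. Let $\sigma$ be smooth and strictly psh on $V\setminus H$, with regular value $0$, and suppose that $K=\{\sigma\le0\}$ is a compact subset of $L\setminus H$. Then $K$ is regular in $Y\setminus H'$ if the approximation is good enough.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $T'$ be a small regular set with $T$ in its interior. The surface $Y$ is obtained from $T'$ by attaching handles of index at most $2$, so $H^3(Y,T';\Z)=0$. Hence the Chern class of $H$ extends to $Y$, and by the Oka principle so does the line bundle of $H$. The rest follows from the Oka--Weil theorem and Sard's theorem.

(b) Give the bundle a metric of positive curvature, so that $-\log|s'|$ is psh on $Y\setminus H'$. By (F1), the hull of $K$ in $Y\setminus H'$ is contained in $L\cap\{|s'|\ge\min_K|s'|\}$. This set misses $H$ when $s'$ is close to $s$. Applying (F1) to $\sigma$, we see that the hull equals $K$, and we conclude by (F2).
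\end{proof}

The second lemma places copies of a piece of
$$
R:=\{(x,y)\in\C^2:\ xy\ne1\}
$$
in a given surface. Let $L$ be regular in $Y$. Around finitely many points of $Y\setminus L$ choose closed coordinate bidiscs $U_1,\dots,U_\ell$, disjoint from each other and from $L$, and so small that $L\cup\bigcup U_i$ is $\cO(Y)$-convex. Let $\Gamma\subset R$ be an $\cO(R)$-convex compact set, and suppose that the coordinates have been rescaled so that the image of each $U_i^\circ$ contains $\Gamma$. By the Oka--Weil theorem there is a holomorphic map $\pi:Y\to\C^2$ which is close to $0$ near $L$ and close to the given coordinates near each $U_i$. Put
$$
Y^*:=\pi^{-1}(R),\qquad \Gamma_i:=U_i\cap\pi^{-1}(\Gamma).
$$
Then $Y^*$ contains $L$ and is the complement of a curve in $Y$. The map $\pi$ is injective near $U_i$ and takes $\Gamma_i$ onto $\Gamma$.

\begin{lemma}\label{copy-lem}
For every $\cO(Y)$-convex compact set $K\subset L$, the set $K\cup\bigcup\Gamma_i$ is $\cO(Y^*)$-convex.
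\end{lemma}

\begin{proof}
Its hull lies in $L\cup\bigcup U_i$. Apply (F1) to the functions equal to $|g|$, $g\in\cO(Y)$, near $L$ and to $0$ near the bidiscs. Apply it also to the functions equal to $|g\circ\pi|$, $g\in\cO(R)$, near one $U_i\cap Y^*$ and to $0$ near the other pieces.
\end{proof}

\subsection{Killing loops}
We use two properties of $R$. The first is that it contains the Whitney sphere
$$
W:=\{(x,y):\ |x|=|y|,\ |xy-1|=1\}.
$$
The function $xy$ maps $W$ onto a circle through $0$. All fibres are circles, except the one over $0$, which is the origin. So $W$ is a sphere whose two poles have been identified, and it is smooth away from the origin. The line $\{y=1\}$ meets $W$ transversally, at the two points where $|x|=|x-1|=1$.

The set $W$ is $\cO(R)$-convex. Indeed, the functions $(xy-1)^{\pm1}$ show that its hull lies over the same circle. Every point $w$ of the circle is a peak point for polynomials, so the part of the hull over $w$ is the hull of the fibre of $W$. There we have $|x|^2\le|w|$, $|y|^2\le|w|$ and $xy=w$, whence $|x|=|y|$.

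\begin{lemma}\label{loop-lem}
Let $K$ be a connected set which is regular in some tower. Then there is a tower in which $K$ is regular and every loop of $K$ is null-homotopic.
\end{lemma}

\begin{proof}
We argue by induction on the length of a chain defining the given tower. For length $0$ there is nothing to prove, since $X$ is simply connected. Otherwise the tower is $Y\setminus H$, where $Y$ is defined by a shorter chain. Choose a connected regular set $L$ in $Y$ with $K\subset L^\circ$. By induction, $L$ is regular in a tower $Y'$ in which all its loops are null-homotopic. Lemma~\ref{curve-lem}, applied to $L$ in $Y'$, gives a smooth closed curve $H'\subset Y'$ such that $K$ is regular in $Y'\setminus H'$.

Finitely many loops generate $\pi_1(K)$. They bound smooth singular discs in $Y'$, which we take transverse to $H'$. Let $L'$ be a regular set in $Y'$ which contains $K$ and these discs in its interior, and whose boundary is transverse to $H'$. Each of the components $F_1,\dots,F_\ell$ of $H'\cap L'$ meets $\partial L'$. We prolong them by short disjoint arcs in $H'$ leaving $L'$. Around the free end of the $i$-th arc we choose a small bidisc $U_i=\{|x|\le3,\ |y|\le3\}$, in coordinates for which $H'\cap U_i=\{y=1\}$.

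We apply Lemma~\ref{copy-lem} in $Y'$ to $L'$ and $\Gamma=W$. It gives a tower $Y^*$ and copies $W_i\subset U_i$ of $W$ such that $T_0:=L'\cup\bigcup W_i$ is $\cO(Y^*)$-convex. The curve $H'$ meets $W_i$ transversally at two smooth points $a_i$ and $a_i'$. The components of $H'$ which meet $L'$ lose only a discrete set in passing to $Y^*$. We can therefore join $F_i$ to $a_i$ by disjoint smooth arcs $\Lambda_i\subset H'\cap Y^*$ which meet $T_0$ only at their ends. Put $T:=T_0\cup\bigcup\Lambda_i$.

By a theorem of Stolzenberg \cite{Sto66}, the union $T$ of a polynomially convex set $T_0$ and finitely many smooth arcs is polynomially convex whenever $\check H^1(T;\Z)\to\check H^1(T_0;\Z)$ is injective. Our arcs create no new cycle. Embedding $Y^*$ properly in a Euclidean space, we conclude that $T$ is $\cO(Y^*)$-convex.

The points $a_i'$ are isolated in $H'\cap T$. So there is a closed curve in a small neighbourhood of $T$ which is empty near these points and equals $H'$ elsewhere. Let $H''\subset Y^*$ approximate it near $T$. By Lemma~\ref{curve-lem}(b), applied to $L'$, the set $K$ is regular in the tower $Y^*\setminus H''$.

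The curve $H''$ meets $W_i$ at exactly one point, transversally. The meridian of $H''$ at this point bounds the rest of the sphere, and so it is null-homotopic in $Y^*\setminus H''$. Every point where one of our singular discs meets $H''$ is joined in $H''$ to one of these points, by a path close to $F_i\cup\Lambda_i$. Hence the meridians there are null-homotopic too. Each generator of $\pi_1(K)$ is a product of conjugates of these meridians and of their inverses, and the lemma follows.
\end{proof}

Lemma~\ref{loop-lem} gives no control of the second homology. To recover it we use a second property of $R$.

\medskip
\noindent{\bf Claim.} {\sl There is a strictly psh Morse exhaustion $\varphi_0$ of $R$ with exactly three critical points, of indices $0$, $1$, $2$ and with increasing values. The attaching circle of the $2$-handle is null-homotopic in the union of the other two handles.}

\medskip
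Indeed, consider $|x|^2+|y|^2-\log|xy-1|$. Its critical points are the solutions of $2\bar x(xy-1)=y$ and $2\bar y(xy-1)=x$. These are the origin, which is a nondegenerate minimum, and the points of the circle $\{|x|=|y|,\ xy=3/2\}$. Transversally to this circle we use the coordinates $\mu=|x|^2-|y|^2$ and $w=xy$, in which the function is $(\mu^2+4|w|^2)^{1/2}-\log|w-1|$. Its Hessian in $(\mu,\re w,\im w)$ is diagonal with entries $1/3$, $4$, $-8/3$. A small perturbation thus replaces the circle by two points of indices $1$ and $2$. The first two handles have fundamental group $\Z$. The group $\pi_1(R)$ is infinite, because $xy-1$ has no logarithm on $R$. So the attaching circle represents $0\in\Z$, which proves the Claim.

\begin{proposition}\label{kill-prop}
Let $K$ be an admissible regular set in a tower, let $C\subset K^\circ$ be compact and let $0<r<1$. There is an admissible regular set $K'$ in some tower such that $K\subset (K')^\circ$, the inclusion $K\to K'$ is null-homotopic, and $(K')^\circ$ has $\cP(C,K^\circ,r)$.
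\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_\ell$ be loops such that $K$ becomes contractible when $2$-cells are attached along them. By Lemma~\ref{loop-lem} we may assume that $K=\{\rho\le0\}$ is regular in a tower $Y$, and that the $\gamma_i$ are null-homotopic in a regular set $L\subset Y$ with $K\subset L^\circ$. Fix $\delta>0$ such that $\rho$ has no critical value in $[0,\delta]$ and $\{\rho\le\delta\}\subset L$.

Normalize $\varphi_0$ affinely so that its first two critical values are negative and the third lies in $(0,\delta)$. We apply Lemma~\ref{copy-lem} to $\{\rho\le\delta\}$ and $\ell$ copies $\Gamma_i$ of $\Gamma=\{\varphi_0\le\delta\}$. By (F2), the resulting tower $Y^*$ has a strictly psh exhaustion $\varphi$ which equals $\rho$ on $\{\rho\le\delta\}$, equals $\varphi_0\circ\pi$ on each $\Gamma_i$, and exceeds $\delta$ elsewhere. We may assume that it is Morse outside $K$. The set $K^-:=\{\varphi\le0\}$ is the disjoint union of $K$ and $\ell$ sets with the homotopy type of a circle. Let $L'$ be a regular sublevel set containing $L$ and the $\Gamma_i$. By (F2) we may assume that $L'$ is connected. We call the $\ell$ critical points of index $2$ in the sets $\Gamma_i$ {\sl special}.

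Using Theorem A, we order the critical points of $L'$ above the level $\delta$. We then raise the special points past those of index at most $1$, up to the level of the other points of index $2$. Let $K^{(1)}$ be a regular sublevel set just below this level. It is connected, and relative to $K$ it is homotopy equivalent to the wedge of $K$ and finitely many circles. Raising a special point changes its attaching circle only by a homotopy. So, by the Claim, the special attaching circles $\beta_1,\dots,\beta_\ell$ are null-homotopic in $K^{(1)}$. Let $\alpha_1,\dots,\alpha_m$ be the other attaching circles. Since $\gamma_i$ is null-homotopic in $L'$, we have in $\pi_1(K^{(1)})$
\begin{equation}\label{word-eq}
\gamma_i=\prod_k w_{ik}\,\alpha_{j(i,k)}^{\pm1}\,w_{ik}^{-1}
\end{equation}
for suitable elements $w_{ik}$.

We now slide the special handles over the others. Raise the special points above all the others. Then the $\beta_i$ form a Legendrian link in an intermediate level, disjoint from the belt circles of the $m$ lower handles. A loop in the complement of these belt circles flows down to a loop in $\partial K^{(1)}$. Every class in $\pi_1(K^{(1)})$ arises in this way, because $K^{(1)}$ is built from handles of index at most $2$.

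A short piece of $\beta_i$ can be carried by a contact isotopy along any path which avoids the belt circles and the other components of the link. It can then be moved across the $j$-th belt circle, in either direction. This is a Legendrian handle slide (compare \cite{DG09}). It multiplies the class of $\beta_i$ in $\pi_1(K^{(1)})$ by a conjugate of $\alpha_j^{\pm1}$, which we prescribe by choosing the path and the direction. By \eqref{word-eq}, finitely many slides produce a Legendrian link which is again disjoint from the belt circles, and whose components flow down to loops freely homotopic in $K^{(1)}$ to $\gamma_1,\dots,\gamma_\ell$.

We realize this isotopy by Theorem A(a). Then, by Theorem A(b), we lower the special points to a common level below the other points of index $2$. Let $K^{(2)}$ be a regular sublevel set just above the special points. Up to homotopy it is $K^{(1)}$ with $2$-cells attached along the $\gamma_i$. This is the wedge of finitely many circles and a contractible space containing $K$. Hence $K^{(2)}$ is admissible, and $K\to K^{(2)}$ is null-homotopic.

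Finally, let $K'$ be a thin neighbourhood of the skeleton of $(K^{(2)},K^-)$, as in Theorem A(c). It is a deformation retract of $K^{(2)}$. By Lemma~\ref{thin-lem} we may assume that its interior has $\cP(C,(K^-)^\circ,r)$. Since $K$ is the component of $K^-$ containing $C$, this is the required property.
\end{proof}

\subsection{Cutting along embedded discs}
The next proposition allows an admissible set to fill almost all of a given compact set.

\begin{proposition}\label{cut-prop}
Let $K$ be an admissible regular set in a connected Stein surface $Y$, and let $B\subset Y$ be compact. There is a closed complex curve $H\subset Y$ such that every compact subset of $B\setminus H$ is contained in an admissible regular set $K'$ of $Y\setminus H$ with $K\subset(K')^\circ$.
\end{proposition}

Choose a connected regular set $L$ with $K\cup B\subset L^\circ$, and an ordered strictly psh exhaustion having $K$ and $L$ as sublevel sets. Let $K^{(1)}\supset K$ be a regular sublevel set which separates the critical points of index at most $1$ in $L\setminus K$ from those of index $2$. It has the homotopy type of the wedge of $K$ and finitely many circles, so it is admissible. The skeleton of $(L,K^{(1)})$ is
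$$
S=K^{(1)}\cup\Sigma_1\cup\dots\cup\Sigma_m,
$$
where the $\Sigma_i$ are disjoint totally real discs attached to $\partial K^{(1)}$.

Let $A$ be a compact set with $S\subset A^\circ$. By a {\sl system of discs for $A$} we mean an embedding $f:D\to Y$ of a disjoint union $D=D_1\cup\dots\cup D_m$ of closed, smoothly bounded Jordan domains, holomorphic near $D$, such that $f(\partial D)\cap A=\emptyset$ and
\begin{equation}\label{dual-eq}
f(D_i)\cap S\ \text{ is a single transverse intersection with }\ \Sigma_i\setminus K^{(1)} .
\end{equation}
Small complex discs transverse to the $\Sigma_i$ form a system for every sufficiently thin neighbourhood $A$ of $S$. We fix such a set $A$ as in Theorem A(c).

\begin{lemma}\label{disc-lem}
There is a system of discs for $L$.
\end{lemma}

We will push the boundaries outwards by shears, in the spirit of Wold \cite{Wo06}. Since these shears exist only in local coordinates, we glue them to the identity by the following result \cite[Theorem 4.1]{Fo03}.

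\begin{thmB}[Forstneri\v c]
Let $T$ and $T'$ be compact sets in a complex manifold such that $T\cup T'$ has a basis of Stein neighbourhoods and $\overline{T\setminus T'}\cap\overline{T'\setminus T}=\emptyset$. Let $\gamma_N$ be injective holomorphic maps converging uniformly to the identity on a neighbourhood of $T\cap T'$. Then for large $N$ there are injective holomorphic maps $\alpha_N$ and $\beta_N$, defined on fixed neighbourhoods of $T'$ and $T$ respectively and converging there to the identity, such that $\alpha_N=\beta_N\circ\gamma_N$ near $T\cap T'$.
\end{thmB}

\begin{proof}[Proof of Lemma~\ref{disc-lem}]
{\sl Step 1. Reduction to a convex bump.} Near a noncritical point, a strictly psh function is strictly convex in suitable holomorphic coordinates, and real hyperplanes cut arbitrarily small caps off its sublevel sets. We use a partition of unity near each level and the compactness of $L\setminus A^\circ$. As usual, this lets us pass from $A$ to $L$ by finitely many extensions $\{\rho\le0\}\subset\{\rho'\le0\}$ of the following kind. The functions $\rho'\le\rho$ are strictly psh exhaustions with $\rho<0$ on $S$. There is a coordinate ball $U$, with coordinates $(t,z)$ and closure disjoint from $S$, on which $\rho'$ has positive definite real Hessian. We have $\rho=\rho'$ outside $U\cap\{\re t>1\}$, and $U\cap\{\rho'\le\eta_0,\ \re t\ge-3\}$ is compact for some $\eta_0>0$. It suffices to turn a system $f:D\to Y$ for $\{\rho\le0\}$ into a system for $\{\rho'\le0\}$.

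\smallskip
{\sl Step 2. The shear.} Let $\eta\in(0,\eta_0)$ be a regular value of $\rho\circ f$ which is smaller than its minimum on $\partial D$. By the maximum principle the components of $\{\rho\circ f\le\eta\}$ are discs. Keeping the $m$ components which meet $f^{-1}(S)$, we may assume that $\rho\circ f\le\eta$ on $D$, with equality on $\partial D$. After adding a small real constant to $t$, we may also assume that $f(\partial D)$ is transverse to $\{\re t=0\}$ in $U$. Put
\begin{gather*}
T:=U\cap\{\rho'\le\eta_0,\ \re t\ge-2\},\qquad T_0:=T\cap\{\rho'\le\eta/3\},\\
T':=\{\rho'\le\eta_0\}\setminus(T\cap\{\re t>-1\}).
\end{gather*}
The sets $T$ and $T_0$ are compact and convex. The pair $T,T'$ satisfies the assumptions of Theorem B, and $f(D)\subset T\cup T'$. We may assume that $T$ meets $\{\rho'\le0\}$, since otherwise the extension is trivial.

Only finitely many points of $\partial D$ are mapped to $T\cap\{\re t=0\}$, and $t\circ f$ is a local coordinate near each of them. We push $\partial D$ slightly inwards near these points, keeping $\rho\circ f>\eta/2$ on $\partial D$. In this way we arrange that $\im t\circ f$ is constant on $\partial D$ near each crossing, and that the crossings are mapped to points $p_k=(iy_k,z_k)$ with distinct real numbers $y_k$.

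Since $p_k\notin T_0$, there are real linear functions $\lambda_k$ on $\C^2$ with $\lambda_k(p_k)>\max_{T_0}\lambda_k$. After perturbing them, we find $v_k\in\C\setminus\{0\}$ with $\lambda_k(0,v_k)>0$. Let $q$ be an entire function without zeros such that $q(iy_k)=v_k$. Choose $\delta\in(0,1/2)$ so small that every point $(t,z)\in f(\partial D)\cap T$ with $|\re t|\le\delta$ satisfies, for some $k$,
\begin{equation}\label{edge-eq}
\im t=y_k,\qquad \lambda_k(t,z)>\max_{T_0}\lambda_k,\qquad \lambda_k(0,q(t))>0 .
\end{equation}
Define
$$
\gamma_N(t,z):=(t,\ z+q(t)e^{Nt}),\qquad D^-:=D\setminus f^{-1}(T\cap\{\re t>\delta\}).
$$
By Dirichlet's approximation theorem we can let $N\to\infty$ along a sequence for which $e^{iNy_k}\to1$ for every $k$. We claim that for large $N$
\begin{equation}\label{out-eq}
\gamma_N(p)\notin T_0\quad\text{for all } p\in f(\partial D^-)\cap T\cap\{|\re t|\le\delta\}.
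\end{equation}
If $\re t=\delta$, this holds because $|q(t)e^{Nt}|\to\infty$ uniformly. Otherwise $p\in f(\partial D)$. Then $\gamma_N(p)-p$ is a positive multiple of $(0,e^{iNy_k}q(t))$, and \eqref{edge-eq} gives $\lambda_k(\gamma_N(p))>\lambda_k(p)>\max_{T_0}\lambda_k$.

\smallskip
{\sl Step 3. Gluing.} Since $\re t\le-1$ on $T\cap T'$, Theorem B applies to the maps $\gamma_N$ and gives maps $\alpha_N$, $\beta_N$. Fix a small compact convex neighbourhood $T^+\subset U$ of $T$. For large $N$ the function $\rho'\circ\beta_N$ is convex on $T^+$. The supremum of its tangent affine functions extends it to a convex function $\rho_N$ on $\C^2$. The convex set $\{\rho_N\le\eta/4,\ \re t\ge-2\}$ meets $T^+$, and for large $N$ it does so only in $T_0$, which lies in the interior of $T^+$. By connectedness,
\begin{equation}\label{convex-eq}
\{\rho_N\le\eta/4,\ \re t\ge-2\}\subset T_0 .
\end{equation}
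Define a function $u$ on $D^-$ by
$$
u:=\rho'\circ\alpha_N\circ f\ \text{ on }f^{-1}(T'),\qquad
u:=\rho_N\circ\gamma_N\circ f\ \text{ on }f^{-1}(T)\cap D^- .
$$
The two expressions agree near the overlap. So $u$ is continuous on $D^-$ and subharmonic in its interior.

For large $N$ we have $u>\eta/4$ on $\partial D^-$. At the points mapped into $T\cap\{|\re t|\le\delta\}$ this follows from \eqref{out-eq} and \eqref{convex-eq}. The remaining points lie on $\partial D$, and there $u$ converges uniformly to $\rho'\circ f=\rho\circ f>\eta/2$.

The function $u$ is smooth where $u<\eta/4$. Let $\eta'\in(0,\eta/4)$ be a regular value and put $D':=\{u\le\eta'\}$. The components of $D'$ are discs. Indeed, a Jordan curve in $D'$ bounds a disc in $D$. The function equal to $\max(\re t\circ f,-1)$ on $f^{-1}(T)$ and to $-1$ elsewhere is subharmonic on $D$, so this disc lies in the interior of $D^-$. It then lies in $D'$ by the maximum principle for $u$.

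By \eqref{convex-eq} we can define, near $D'$,
$$
f':=\alpha_N\circ f\ \text{ on }f^{-1}(T'),\qquad f':=\beta_N\circ\gamma_N\circ f\ \text{ on }f^{-1}(T).
$$
This is a holomorphic immersion, injective on each of the two pieces, and $\rho'\circ f'=\eta'>0$ on $\partial D'$. Points of $f^{-1}(T'\setminus T)$ are mapped close to $T'\setminus T$. Since $\gamma_N$ preserves $t$, points of $D'\cap f^{-1}(T\setminus T')$ are mapped close to $T\setminus T'$. These two sets have disjoint closures, so $f'$ is injective for large $N$.

Finally, the second piece is mapped into $U$, which misses $S$. On the first piece $f'$ is $\mathcal C^1$-close to $f$, and $u<0$ near $f^{-1}(S)$. So exactly $m$ components of $D'$, one in each $D_i$, have images meeting $S$, and they satisfy \eqref{dual-eq}. They form a system for $\{\rho'\le0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cut-prop}]
Take a system $f$ for $L$. After enlarging $L$ slightly, we may assume that $f$ is transverse to $\partial L$. The components of $f^{-1}(L)$ are discs, and we keep those which meet $f^{-1}(S)$. Their images extend to a closed curve in a neighbourhood of $L$, which we approximate by a closed curve $H\subset Y$, using Lemma~\ref{curve-lem}. Then $H\cap L$ consists of $m$ disjoint discs which are transverse to $\partial L$ and satisfy \eqref{dual-eq}. In particular, $H$ misses $K^{(1)}$.

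The integral homology of $(L,K^{(1)})$ is concentrated in degree $2$, with basis $\Sigma_1,\dots,\Sigma_m$. By the Thom isomorphism, that of $(L,L\setminus H)$ is also $\Z^m$, concentrated in degree $2$. By \eqref{dual-eq}, the natural map between them is an isomorphism. The exact sequence of the triple shows that
\begin{equation}\label{homology-eq}
H_*(L\setminus H,\,K^{(1)};\Z)=0 .
\end{equation}
Next, $\pi_1(K^{(1)})\to\pi_1(L)$ is onto, and the kernel of $\pi_1(L\setminus H)\to\pi_1(L)$ is normally generated by the meridians of the $m$ discs. The $i$-th meridian is freely homotopic, through $\Sigma_i\setminus H$, to $\partial\Sigma_i\subset K^{(1)}$. Hence the image of $\pi_1(K^{(1)})$ normally generates $\pi_1(L\setminus H)$.

Attach to $L\setminus H$ the $2$-cells which make $K^{(1)}$ contractible. The resulting space is simply connected by the last statement, and acyclic by \eqref{homology-eq}. It is therefore contractible.

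Write $L=\{\rho\le0\}$ and $H=\{s=0\}$, where $s$ is a transverse section of a line bundle with a metric of positive curvature. For small $\varepsilon>0$, the set $\{\rho\le-\varepsilon,\ |s|\ge\varepsilon\}$ is obtained from $L$ by deleting a collar of $\partial L$ and a tubular neighbourhood of $H$. So it is a deformation retract of $L\setminus H$. We round its corners by taking a regularized maximum of $\rho+\varepsilon$ and $\log(\varepsilon/|s|)$, which is a strictly psh exhaustion of $Y\setminus H$. This gives admissible regular sets in $Y\setminus H$, and they exhaust $L^\circ\setminus H$ as $\varepsilon\to0$.
\end{proof}

\section{Proofs of Theorem~\ref{main-thm} and Corollary~\ref{main-cor}}\label{main-sect}

\subsection{Proof of Theorem~\ref{main-thm}}
Fix a Hermitian metric on $X$ and an exhaustion of $X$ by compact sets $B_j\subset B_{j+1}^\circ$. We call an open set $O\subset X$ {\sl $j$-small} if the following two conditions hold:
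\begin{itemize}
\item there is a psh function $u$ on $X$ with $u\le0$ on $B_j$, $u\le-1$ on $O$ and $\int_{B_j}|u|<2^{-j}$;
\item $O$ is covered by countably many sets whose diameters $d_k$ satisfy $\sum_kd_k^{2+1/j}<2^{-j}$.
\end{itemize}
The complement of any tower has $j$-small neighbourhoods. Indeed, it has $\sigma$-finite area, which gives the second condition. It is also locally pluripolar. By Josefson's theorem \cite{Jo78}, which holds on Stein manifolds \cite{Be82}, it lies in $\{v=-\infty\}$ for some psh function $v\not\equiv-\infty$ on $X$. We take $u=\varepsilon(v-\max_{B_j}v)$ with $\varepsilon>0$ small, and we use the open set $\{u<-1\}$.

We construct admissible sets $K_j$, each regular in some tower, such that $K_j\subset K_{j+1}^\circ$ and \eqref{P-eq} holds. We begin with two small coordinate balls $K_0\subset K_1^\circ$. Suppose that $K_j$ is regular in the tower $Y$. We distinguish two cases.

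\medskip
\noindent{\bf Case 1.} {\sl $j$ is even.} We apply Proposition~\ref{kill-prop} with $C=C_j$ and $r=r_j$. It gives a set $K_{j+1}$ which satisfies \eqref{P-eq} and in which $K_j$ is null-homotopic.

\medskip
\noindent{\bf Case 2.} {\sl $j$ is odd.} Put $r=r_j^{1/2}$. By Lemma~\ref{thin-lem}, some neighbourhood $U\Subset Y$ of $K_j$ has $\cP(C_j,K_j^\circ,r)$. Since $K_j$ is $\cO(Y)$-convex, there are $f_1,\dots,f_m\in\cO(Y)$ satisfying \eqref{fi-eq} with $K=K_j$. With $N$ as in Lemma~\ref{schottky-lem}, the tower
$$
Y':=Y\setminus\bigcup_if_i^{-1}(Z_N)
$$
has $\cP(K_j,U,r)$, and hence $\cP(C_j,K_j^\circ,r_j)$. The set $K_j$ is regular in $Y'$ by (F2).

Let $O_j$ be a $j$-small neighbourhood of $X\setminus Y'$. We apply Proposition~\ref{cut-prop} in $Y'$ to $K_j$ and $B=B_j\setminus O_j$, and obtain a curve $H$. Let $O_j'$ be a $j$-small neighbourhood of the complement of the tower $Y'\setminus H$. The proposition gives an admissible regular set $K_{j+1}$ in this tower with $K_j\subset K_{j+1}^\circ$ and
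\begin{equation}\label{small-eq}
B_j\setminus K_{j+1}\subset O_j\cup O_j' .
\end{equation}
Condition \eqref{P-eq} holds because $K_{j+1}\subset Y'$.

\medskip
Put $\Omega:=\bigcup_jK_j$ and $E:=X\setminus\Omega$. By Lemma~\ref{limit-lem}, the domain $\Omega$ is Stein and complete hyperbolic. By Case 1, every compact subset of $\Omega$ is null-homotopic in $\Omega$. So all homotopy groups of $\Omega$ vanish, and $\Omega$ is contractible by Whitehead's theorem.

By \eqref{small-eq}, every point of $E$ lies in $O_j\cup O_j'$ for all large odd $j$. Let $u_j$ and $u_j'$ be the psh functions associated with these two sets. The series $\sum_{j\ \mathrm{odd}}(u_j+u_j')$ converges in $L^1_{\mathrm{loc}}$, and on each compact set its terms are eventually nonpositive. Its sum is therefore a psh function on $X$, not identically $-\infty$, and it equals $-\infty$ on $E$. Thus $E$ is pluripolar. The coverings of $O_j\cup O_j'$ show that the Hausdorff measure of $E$ vanishes in every dimension greater than $2$. This completes the proof of Theorem~\ref{main-thm}. \qed

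\subsection{Proof of Corollary~\ref{main-cor}}
Let $\Omega_2\subset\C^2$ be the domain given by Theorem~\ref{main-thm}, and let $\Omega\subset\C^n$ be the product of $n/2$ copies of $\Omega_2$. It is pseudoconvex, contractible and complete hyperbolic, and its complement is a finite union of closed pluripolar sets. By a theorem of Stallings \cite{Sta62}, a product of two contractible open manifolds of positive dimensions, with total dimension at least $5$, is diffeomorphic to a Euclidean space. This applies when $n\ge4$. Finally, psh functions bounded from above and square integrable holomorphic functions extend across closed pluripolar sets. On $\C^n$ the former are constant and the latter vanish. \qed

\begin{remark}
The set $E=\C^2\setminus\Omega_2$ is as small as possible: a closed set of zero area is removable for all holomorphic functions, so $E$ has Hausdorff dimension exactly two. Also, $\Omega_2$ cannot be Runge, since it meets some complex line in the complement of a nonempty closed polar set, which is not simply connected. So the Runge property in Theorem~\ref{cell-thm} cannot be combined with pluripolarity of the complement.
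\end{remark}

\begin{remark}
The Wermer type sets of \cite{HST12,GS19} are the $-\infty$ sets of psh functions which are pluriharmonic on the complement. The set $E=\C^2\setminus\Omega_2$ is of a different nature: it supports no nonzero closed positive $(1,1)$-current. Indeed, let $u$ be psh on $\C^2$ and pluriharmonic on $\Omega_2$. Then $u=\re g$ with $g\in\cO(\Omega_2)$. The function $e^g$ is locally bounded near $E$, so it extends to an entire function $F$, and $u=\log|F|$. A zero of $F$ could be surrounded, in a complex line meeting $\Omega_2$, by a circle contained in $\Omega_2$. Since $F$ has a logarithm on this circle, there is no such zero, and $dd^cu=0$.
\end{remark}

\end{document}
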